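\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lcs}{\text{lcs}}
\newcommand{\lcu}{\text{lcu}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Independence of the stable and unstable algebras]{Synchronizing Dynamical Systems: Independence of the stable and unstable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
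The two Ruelle algebras of a mixing Smale space are isomorphic. We prove that for synchronizing systems they are unrelated: any two stable UCT Kirchberg algebras are the stable and unstable Ruelle algebras of a single mixing synchronizing system. We also determine exactly which pairs come from finitely presented systems. For the stably finite algebras one relation survives, namely entropy, and for sofic shifts we show that it is the only one. Up to a power and shift equivalence, any two mixing shifts of finite type with the same entropy are the right and left Fischer covers of a mixing sofic shift.
\end{abstract}

\maketitle

\section*{Introduction}

A mixing Smale space has a stable algebra $S$, an unstable algebra $U$, and Ruelle algebras $R^s=S\rtimes\Z$ and $R^u=U\rtimes\Z$ \cite{Put,PS}. The stable and unstable sides are tightly linked. Kaminker, Putnam and Whittaker \cite{KPW} proved that $R^s$ and $R^u$ are dual in $KK$-theory. Together with the finiteness theorem of Proietti and Yamashita \cite{PY}, their work gives $R^s\cong R^u$.

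Building on work of Thomsen \cite{Tho}, Deeley and Stocker \cite{DS1,DS2,DS3} have studied these four algebras along the chain of classes
\[
\{\text{Smale spaces}\}\subset\{\text{finitely presented systems}\}\subset\{\text{synchronizing systems}\},
\]
where all systems are irreducible. Their guiding question is how much of the Smale space theory persists at each step. For each side taken separately, a great deal does. The main theorem of \cite{DS3} identifies $S$ and $R^s$ for a finitely presented system with the algebras of one of Fisher's minimal Smale space covers \cite{Fisher}, and $U$ and $R^u$ with those of the other. For synchronizing systems, \cite{DS3} shows that the Ruelle algebras are Kirchberg algebras under minimality and amenability hypotheses. The link between the two sides is more fragile. It is conjectured in \cite{DS3} that $K_*(S)$ and $K_*(U)$ have equal rank for Smale spaces, and an example in \cite{DS2} shows that this fails for sofic shifts because the two covers can differ. This leaves two questions. Which algebras occur, and does any relation between the two sides remain?

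The present paper answers these questions for the Ruelle algebras. Every pair of stable UCT Kirchberg algebras is the pair $(R^s,R^u)$ of a mixing synchronizing system. A pair comes from a mixing finitely presented system if and only if each of the two algebras has finitely generated $K$-theory with $\rank K_0=\rank K_1$. These statements are Theorem \ref{thm:ruelle}. In neither class does one Ruelle algebra place any restriction on the other.

The algebras $S$ and $U$ cannot be independent to the same extent, since the two covers have the same entropy. For sofic shifts we prove that this is the only restriction. Given two mixing shifts of finite type of equal entropy, there is a mixing sofic shift whose Fischer covers are shift equivalent to their $n$-th powers for some $n$ (Theorem \ref{thm:covers}). This determines the possible pairs $(S,U)$ for mixing sofic shifts, and shows that the two ranks in the conjecture can be any two positive integers.

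Several earlier ideas are used. Our systems are circle extensions of shift spaces, and their Ruelle algebras turn out to be the algebras that Katsura \cite{Kat} used to realize all UCT Kirchberg algebras. The block matrices in Lemma \ref{lem:positive} are a variant of his. The second of our two groupoid models is due to Exel and Pardo \cite{EP}. For finite graphs, the connection between such groupoids and Smale spaces is developed in \cite{BBG}, and further models for Kirchberg algebras are constructed in \cite{DPS}. What is new here is that the models come from a compact expansive system and that two of them are prescribed at once. In the proof of Theorem \ref{thm:covers}, the use of an integral pairing between matrices of equal spectral radius goes back to Furstenberg and Parry \cite{Par}. Passing to powers so that the Perron term dominates is a method from \cite{BMT}.

Some questions are not settled here. We do not know whether one can take $n=1$ in Theorem \ref{thm:covers}, and we determine the pairs $(S,U)$ only for sofic shifts. For general synchronizing systems we prove the realization statement and do not address its converse.

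Section \ref{sec:prelim} collects definitions and known results. In Section \ref{sec:groupoids} we introduce circle extensions and compute their groupoids, and in Section \ref{sec:ruelle} we identify their Ruelle algebras. The two realization theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansive dynamical systems}
A \emph{dynamical system} $(X,\varphi)$ is a homeomorphism $\varphi$ of an infinite compact metric space $X$. It is \emph{expansive} if, for some $\varepsilon>0$, distinct orbits never stay within distance $\varepsilon$ for all time. We write $X^s(x)$ for the set of points forward asymptotic to $x$, and $X^s(x,\varepsilon)$ for the set of points whose forward orbit stays $\varepsilon$-close to that of $x$. The sets $X^u(x)$ and $X^u(x,\varepsilon)$ are defined using $\varphi^{-1}$.

\begin{definition}[\cite{Fried,DS1}]
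Suppose $(X,\varphi)$ is expansive. A point $p$ is \emph{synchronizing} if for every $\varepsilon>0$ we have $X^s(x,\varepsilon)\cap X^u(x',\varepsilon)\neq\emptyset$ for all $x,x'$ close enough to $p$. The system is \emph{synchronizing} if it is irreducible and has such a point. It is \emph{finitely presented} if it is a factor of a shift of finite type.
\end{definition}

\subsection{Local conjugacy and $C^*$-algebras}
Let $(X,\varphi)$ be a mixing synchronizing system and $P$ a non-empty finite invariant set of synchronizing periodic points. The set $X^u(P)=\bigcup_{p\in P}X^u(p)$ is an increasing union of images of local unstable sets, and it carries the inductive limit topology.

A \emph{stable local conjugacy} is a homeomorphism $\gamma$ between open subsets of $X^u(P)$ such that the distance from $\varphi^n(w)$ to $\varphi^n(\gamma(w))$ tends to $0$, uniformly in $w$, as $n\to\infty$. The graphs of these maps form a basis for an \'etale equivalence relation $G^\lcs$ on $X^u(P)$. Reversing time gives \emph{unstable local conjugacies} and a relation $G^\lcu$ on $X^s(P)$. As in \cite{DS3}, put
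\[
G^\lcs\rtimes\Z=\{(x,n,x')\mid(\varphi^n(x),x')\in G^\lcs\},
\]
and similarly for $G^\lcu$. The reduced $C^*$-algebras of $G^\lcs$, $G^\lcu$, $G^\lcs\rtimes\Z$ and $G^\lcu\rtimes\Z$ are denoted by $S(X)$, $U(X)$, $R^s(X)$ and $R^u(X)$. The last two are the \emph{Ruelle algebras}. Enlarging $P$ changes these algebras only up to Morita equivalence, because the old unit space is open and meets every orbit in the new one; see \cite[Theorem 5.5]{DS1}.

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra. A non-unital one is stable, and the stable ones satisfying the UCT are classified by $(K_0,K_1)$; see \cite{Ror} for both facts.

\subsection{Shift spaces}
Graphs are directed and countable, and each vertex emits finitely many edges. The initial and terminal vertices of an edge $e$ are $i(e)$ and $t(e)$. A graph is \emph{irreducible} if there is a non-empty path from any vertex to any vertex. The set of one-sided infinite paths in $E$ is $E^\infty$.

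Let $Y\subseteq\mathcal A^\Z$ be an irreducible shift over a finite alphabet, with language $\mathcal L$. We call a letter $\#$ a \emph{marker} if $\#\#\in\mathcal L$ and if $u\#,\#v\in\mathcal L$ implies $u\#v\in\mathcal L$. A shift with a marker is mixing and contains the constant sequence $\#^\infty$.

\begin{definition}
The vertices of the \emph{forward graph} $E^+$ are the follower sets $\{v\mid\#uv\in\mathcal L\}$ of the words $\#u\in\mathcal L$. If $\#ua\in\mathcal L$ with $a\in\mathcal A$, there is one edge labelled $a$ from the follower set of $\#u$ to that of $\#ua$. The \emph{backward graph} $E^-$ is the forward graph of the reversed shift.
\end{definition}

Both graphs are irreducible. The graph $E^+$ is the right Fischer cover of $Y$, and $E^-$ with its edges reversed is the left Fischer cover; see \cite{LM,FF}. They are finite when $Y$ is sofic. For a mixing sofic shift, the groupoid $G^\lcs$ is the stable groupoid of the right Fischer cover and $G^\lcu$ is the unstable groupoid of the left Fischer cover, equivariantly; see \cite[Theorem 4.6]{DS2} and \cite[Theorem 5.6]{DS3}.

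\subsection{Weighted graphs}
A \emph{weighted graph} is a graph $E$ together with a \emph{degree} function $d:E^1\to\Z$ such that $|d|\geq2$. It has two matrices
\[
A_E(v,v')=\sum_{e:v\to v'}|d(e)|,\qquad B_E(v,v')=\sum_{e:v\to v'}\sgn d(e).
\]
A matrix $M$ indexed by $V$ acts on the free abelian group $\Z[V]$ by $v\mapsto\sum_{v'}M(v,v')v'$. We set
\begin{align*}
K_0(E)&=\coker(1-A_E)\oplus\ker(1-B_E),\\
K_1(E)&=\coker(1-B_E)\oplus\ker(1-A_E).
\end{align*}

Let $\mathcal O(E,d)$ be the universal $C^*$-algebra generated by partial unitaries $u_v$ ($v\in E^0$) with mutually orthogonal supports $p_v=u_v^0$, and partial isometries $s_e$ ($e\in E^1$), such that
\begin{equation}\label{eq:rel}
s_e^*s_e=p_{t(e)},\qquad u_{i(e)}^{d(e)}s_e=s_eu_{t(e)},\qquad
p_v=\sum_{i(e)=v}\ \sum_{k=0}^{|d(e)|-1}u_v^ks_es_e^*u_v^{-k}.
\end{equation}
This is the algebra of Katsura's topological graph $E\times_{n,m}\T$ with $n=|d|$ and $m=\sgn d$.

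\begin{theorem}[{\cite[Section 6 and Appendix A]{Kat}}]\label{thm:katsura}
If $(E,d)$ is an irreducible weighted graph, then $\mathcal O(E,d)$ is a UCT Kirchberg algebra and $K_j(\mathcal O(E,d))\cong K_j(E)$ for $j=0,1$.
\end{theorem}

\section{Groupoids}\label{sec:groupoids}

In this section $Y\subseteq\mathcal A^\Z$ is a shift with a marker $\#$, and $d:\mathcal A\to\Z$ satisfies $|d|\geq2$. Giving each edge the degree of its label makes $E^+$ and $E^-$ weighted graphs. We write $\T=\R/\Z$.

\subsection{Circle extensions}

\begin{definition}
The \emph{circle extension} of $Y$ determined by $d$ is
\[
X=\{(y,z)\in Y\times\T^\Z\mid z_{n+1}=d(y_n)z_n\text{ for all }n\in\Z\},
\]
with $\varphi$ the left shift. We call $y_n$ the \emph{symbol} and $(y_n,z_n)$ the \emph{coordinate} of the point at time $n$. We put $p=(\#^\infty,0)$ and $P=\{p\}$.
\end{definition}

Let $\Delta=\max|d|$. Suppose that on some interval of times two points have the same symbols and $z_n-z_n'$ has a lift $\varepsilon_n\in\R$ with $|\varepsilon_n|<1/(2\Delta)$. Then on that interval
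\begin{equation}\label{eq:small}
\varepsilon_{n+1}=d(y_n)\varepsilon_n .
\end{equation}
If the interval is $[N,\infty)$, this forces $\varepsilon_n=0$. If it is $(-\infty,N]$, the $\varepsilon_n$ are determined by $\varepsilon_N$ and the symbols, and they decay geometrically.

\begin{lemma}\label{lem:extension}
The system $(X,\varphi)$ is mixing and synchronizing, and $p$ is a synchronizing fixed point. If $Y$ is sofic, then $(X,\varphi)$ is finitely presented.
\end{lemma}

\begin{proof}
Expansiveness follows from \eqref{eq:small}. Every non-empty open set contains a non-empty set given by prescribing $y_{-N},\dots,y_N$ and requiring $z_{-N}$ to lie in an arc. For any $y$, the map $z_{-N}\mapsto z_{n-N}$ is a covering with at least $2^n$ sheets, so it takes this arc onto $\T$ once $n$ is large. Since $Y$ is mixing, so is $X$.

Suppose $x=(y,z)$ and $x'=(y',z')$ are close to $p$, and let $\varepsilon_0$ be the small lift of $z_0-z_0'$. Define $\varepsilon_n$ for $n<0$ by $\varepsilon_{n+1}=d(y_n')\varepsilon_n$. Consider the sequence with coordinates $(y_n,z_n)$ for $n\geq0$ and $(y_n',z_n'+\varepsilon_n)$ for $n<0$. It belongs to $X$ because $y_0=y_0'=\#$. For given $\varepsilon>0$, it lies in $X^s(x,\varepsilon)\cap X^u(x',\varepsilon)$ when $x$ and $x'$ are close enough to $p$. Hence $p$ is synchronizing.

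Finally, suppose $E^+$ is finite. The sequences $(e_n,k_n)_{n\in\Z}$, where $(e_n)$ is a path in $E^+$ and $0\leq k_n<|d(e_n)|$, form a shift of finite type. Map such a sequence to the labels of $(e_n)$ together with
\[
z_n=\sum_{j\geq0}\frac{k_{n+j}}{d(e_n)\cdots d(e_{n+j})}\pmod 1.
\]
This is a continuous equivariant map to $X$. Given $(y,z)\in X$, choose a path labelled $y$ and a lift $t_N\in[0,1)$ of $z_N$. For $n<N$ there is a unique digit $k_n$ such that $t_n=(k_n+t_{n+1})/d(e_n)$ lifts $z_n$, and then $|t_n|\leq1$. A limit point of these digit sequences as $N\to\infty$ gives a preimage of $(y,z)$.
\end{proof}

\subsection{Two models}
Let $(E,d)$ be a weighted graph. On $E^\infty\times\T$ there is a local homeomorphism
\[
\sigma(e_1e_2\cdots,z)=(e_2e_3\cdots,d(e_1)z).
\]
We let $\mathcal G(E,d)=\{(\omega,m-n,\omega')\mid\sigma^m\omega=\sigma^n\omega'\}$ be its Deaconu--Renault groupoid.

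For the second model, let $\Omega$ be the space of sequences $(e_n,k_n)_{n\geq1}$ such that $e_1e_2\cdots\in E^\infty$ and $0\leq k_n<|d(e_n)|$. Again $\sigma$ denotes the shift. Put $D_n=d(e_1)\cdots d(e_n)$. Over a fixed path, the formula
\[
c_n=k_1+D_1k_2+\dots+D_{n-1}k_n
\]
identifies the digit sequences with the elements $c=(c_n)$ of $\varprojlim\Z/D_n\Z$. Adding integers to $c$ defines a free action $(m,\omega)\mapsto m+\omega$ of $\Z$ on $\Omega$. We let
\[
\mathcal H(E,d)=\{(\omega,m-n,\omega')\mid\sigma^m\omega\in\Z+\sigma^n\omega'\}.
\]
A basis for its topology is given by the compact open bisections
\[
\{(\mu(m+\omega),\,|\mu|-|\nu|,\,\nu\omega)\},
\]
where $m\in\Z$, the finite sequences $\mu$ and $\nu$ end at the same vertex, and $\omega$ ranges over the points starting at that vertex.

\begin{proposition}\label{prop:groupoids}
The groupoids $G^\lcs\rtimes\Z$ and $G^\lcu\rtimes\Z$ of $(X,\varphi)$ are the pullbacks of $\mathcal G(E^+,d)$ and $\mathcal H(E^-,d)$, respectively, along surjective local homeomorphisms.
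\end{proposition}

\begin{proof}
A point $x=(y,z)$ lies in $X^u(p)$ if and only if $y_n=\#$ for $n\ll0$ and $z_n\to0$ as $n\to-\infty$. By \eqref{eq:small}, the $z_n$ then have unique lifts $\tau_n\in\R$ with $\tau_{n+1}=d(y_n)\tau_n$ for all $n$. The map $x\mapsto(y,\tau_0)$ identifies $X^u(p)$ with $Y^u(\#^\infty)\times\R$. Let $q_n(x)$ be the vertex of $E^+$ determined by the symbols before time $n$. Let $\pi(x)$ consist of the path from $q_0(x)$ labelled $y_0y_1\cdots$, together with $z_0$. Then $\pi:X^u(p)\to(E^+)^\infty\times\T$ is a surjective local homeomorphism and $\pi\varphi=\sigma\pi$.

Suppose $\sigma^N\pi(x)=\sigma^N\pi(x')$. On the set of points whose symbols before time $N$ are those of $x$, define a map as follows: replace these symbols by those of $x'$, and add the integer $\tau_N(x')-\tau_N(x)$ to $\tau_N$. Since $q_N(x)=q_N(x')$, this is a homeomorphism onto the corresponding set for $x'$. It leaves the coordinates from time $N$ on unchanged, so it is a stable local conjugacy.

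Conversely, let $\gamma$ be a stable local conjugacy with $\gamma(x)=x'$. By uniform convergence and \eqref{eq:small}, there is $N$ such that $w$ and $\gamma(w)$ have the same coordinates from time $N$ on, for every $w$ in the domain. For $w$ near $x$, the symbols of $\gamma(w)$ before time $N$ are those of $x'$, and the integer $\tau_N(\gamma(w))-\tau_N(w)$ is constant. For large $M$, this neighbourhood contains every point having the same $\tau_0$ as $x$ and the same symbols before time $M$. Hence every word in $q_M(x)$ is in $q_M(x')$. The same argument applies to $\gamma^{-1}$, so $q_M(x)=q_M(x')$ for large $M$. Thus $\sigma^M\pi(x)=\sigma^M\pi(x')$, and near $x$ the map $\gamma$ is one of those constructed above. It follows that $(x,n,x')\mapsto(\pi(x),n,\pi(x'))$ exhibits $G^\lcs\rtimes\Z$ as the pullback of $\mathcal G(E^+,d)$, topology included.

We turn to the unstable case. A point $x=(y,z)$ lies in $X^s(p)$ if and only if $(y_n,z_n)=(\#,0)$ for $n\gg0$. Its basic neighbourhoods are given by prescribing the coordinates from some time on. Let $e_1e_2\cdots$ be the path in $E^-$ that starts at the vertex determined by $y_0y_1\cdots$ and is labelled $y_{-1}y_{-2}\cdots$. Let $t\in[0,1)$ lift $z_0$. Since $D_nz_{-n}=z_0$, there is a unique $c\in\varprojlim\Z/D_n\Z$ with
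\[
z_{-n}=(t+c_n)/D_n\pmod1\qquad(n\geq1).
\]
The path and $c$ define a point $\pi(x)\in\Omega$, and $\pi$ is a surjective local homeomorphism. A different lift of $z_0$ would change $c$ by an integer. Therefore $\pi(\varphi^{-1}x)$ differs from $\sigma\pi(x)$ by a locally constant integer.

Suppose $x$ and $x'$ determine the same path. We claim that $z_{-n}'-z_{-n}\to0$ if and only if $c'-c\in\Z$. If $c'-c=m\in\Z$, the difference is $(t'-t+m)/D_n$, which tends to $0$. If the difference tends to $0$, then by \eqref{eq:small} it equals $\tau/D_n$ for a fixed $\tau\in\R$ and all large $n$. Then $m=\tau-t'+t$ is an integer congruent to $c_n'-c_n$ modulo $D_n$ for all large $n$, which proves the claim.

When $c'-c=m$, consider the points that agree with $x$ from time $0$ on. Replace these coordinates by those of $x'$, keep the earlier symbols, and add $m$ to the profinite coordinate. This changes $z_{-n}$ by at most $|t'-t+m|\,2^{-n}$, so it is an unstable local conjugacy from $x$ to $x'$.

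Conversely, let $\gamma$ be an unstable local conjugacy from $x$ to $x'$. For large $N$ and all $w$ in its domain, $w$ and $\gamma(w)$ have the same symbols up to time $-N$, and \eqref{eq:small} holds on $(-\infty,-N]$. For $w$ near $x$, the point $\gamma(w)$ agrees with $x'$ from time $-N$ on. These two facts determine $\gamma$ near $x$. As in the stable case, they also show that $\varphi^{-M}x$ and $\varphi^{-M}x'$ determine the same path for large $M$. By the claim, $\varphi^{-M}\gamma\varphi^M$ is locally one of the maps just constructed. Hence $(x,n,x')\mapsto(\pi(x),-n,\pi(x'))$ exhibits $G^\lcu\rtimes\Z$ as the pullback of $\mathcal H(E^-,d)$.
\end{proof}

\section{The Ruelle algebras}\label{sec:ruelle}

\begin{proposition}\label{prop:K}
The Ruelle algebras of the circle extension $X$ are stable UCT Kirchberg algebras, and
\[
K_*(R^s(X))\cong K_*(E^+),\qquad K_*(R^u(X))\cong K_*(E^-).
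\]
\end{proposition}

\begin{proof}
Let $(E,d)$ be an irreducible weighted graph. We show that $C_r^*(\mathcal G(E,d))$ and $C_r^*(\mathcal H(E,d))$ are both isomorphic to $\mathcal O(E,d)$. That algebra is simple, so in each case it suffices to find generators satisfying \eqref{eq:rel}.

For $\mathcal G(E,d)$, let $u_v$ be the function $e^{2\pi iz}$ on the paths starting at $v$, extended by zero. Let $[e]$ be the set of points whose path begins with $e$, and let $s_e$ be $|d(e)|^{-1/2}$ times the indicator function of $\{(\omega,1,\sigma\omega)\mid\omega\in[e]\}$. The first two relations in \eqref{eq:rel} are immediate. For $f\in C_0(E^\infty\times\T)$, orthogonality of characters gives
\[
\sum_{k=0}^{|d(e)|-1}u_{i(e)}^ks_efs_e^*u_{i(e)}^{-k}=1_{[e]}\cdot(f\circ\sigma).
\]
Taking $f=p_{t(e)}$ yields the third relation. By induction, the same formula shows that the generated algebra contains the indicator functions of all cylinder sets, and so contains $C_0(E^\infty\times\T)$. A function supported in a small bisection has the form $fs_\mu s_\nu^*g$, where $f$ and $g$ are functions on the unit space and $s_\mu$, $s_\nu$ are products of the $s_e$ along paths. Hence the $u_v$ and $s_e$ generate.

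For $\mathcal H(E,d)$, let $u_v$ be the indicator function of the bisection that adds $1$ to the points starting at $v$. Let $s_e$ be the indicator function of the bisection that prefixes $(e,0)$. We have $d(e)+(e,0)\omega=(e,0)(1+\omega)$, and $u_{i(e)}^ks_e$ prefixes $(e,k)$ for $0\leq k<|d(e)|$. This gives \eqref{eq:rel}. It also shows that the indicator function of each basic bisection is a product of generators and their adjoints.

A pullback along a surjective local homeomorphism is an equivalent groupoid. By Proposition \ref{prop:groupoids} and \cite{SW}, the algebras $R^s(X)$ and $R^u(X)$ are therefore Morita equivalent to $\mathcal O(E^+,d)$ and $\mathcal O(E^-,d)$. They are non-unital because $X^u(p)$ and $X^s(p)$ are not compact. Now apply Theorem \ref{thm:katsura}.
\end{proof}

The following restriction on finitely presented systems is a combination of known results.

\begin{proposition}\label{prop:necessary}
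Each Ruelle algebra of a mixing finitely presented system is a stable UCT Kirchberg algebra whose $K$-groups are finitely generated and satisfy $\rank K_0=\rank K_1$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.6]{DS3}, it is a Ruelle algebra of a mixing Smale space. Such an algebra is a stable UCT Kirchberg algebra \cite{PS} with finitely generated $K$-theory \cite{KPW}. The stable and unstable algebras of the Smale space have $K$-groups of finite rank \cite[Theorem C]{PY}. The kernel and cokernel of an endomorphism of a group of finite rank have equal rank, so the Pimsner--Voiculescu sequence gives $\rank K_0=\rank K_1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Ruelle algebras}
An integer matrix indexed by a countable set is \emph{bounded} if the $\ell^1$-norms of its rows and columns have a common bound. The bounded matrices over a given set form a ring that is closed under transposition. A weighted graph $E$ is \emph{bounded} if $A_E$ is. Boundedness is what will allow us to label an infinite graph by a finite alphabet.

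\begin{lemma}\label{lem:sparse}
Every countable abelian group is the cokernel of an injective bounded matrix indexed by $\N$.
\end{lemma}

\begin{proof}
Present the group by a non-empty countable set of generators $x_i$ and linearly independent relators $r_j$. Introduce copies $x_{i,m}$ ($m\geq0$) of each generator, with $x_{i,0}=x_i$, and relators $x_{i,m+1}-x_{i,m}$. Write $r_j$ as a sum of $n_j$ terms $\pm x_i$, and replace each term by a copy that is used in no other term of any $r_j$. Call the resulting terms $b_{j,1},\dots,b_{j,n_j}$. Introduce generators $y_{j,k}$ for $1\leq k\leq n_j$, and replace $r_j$ by the relators
\[
y_{j,1}-b_{j,1},\qquad y_{j,k}-y_{j,k-1}-b_{j,k}\quad(2\leq k\leq n_j),\qquad y_{j,n_j}.
\]
Apart from the relators $y_{j,n_j}$, each relator expresses one new generator in terms of earlier ones. Eliminating the new generators turns $y_{j,n_j}$ into $r_j$. So the new relators are independent and present the same group. Each has at most three terms, all with coefficient $\pm1$, and each generator occurs at most three times. The sets of generators and of relators are both countably infinite, so we may index both by $\N$.
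\end{proof}

\begin{lemma}\label{lem:positive}
Suppose $M_0$ and $M_1$ are bounded matrices over $V$, and $F$ is a bounded weighted graph with vertex set $V$. Then there is a bounded weighted graph $C$ with vertex set $V\times\{1,2\}$ such that
\begin{enumerate}[(i)]
\item $C$ contains $F$ as a weighted subgraph, and $C$ is irreducible even after the edges of $F$ are deleted;
\item $1-A_C$ and $1-B_C$ are obtained from $1\oplus M_0$ and $1\oplus M_1$, respectively, by multiplying on both sides by invertible elements of the ring of bounded matrices.
\end{enumerate}
In particular, $K_0(C)\cong\coker M_0\oplus\ker M_1$ and $K_1(C)\cong\coker M_1\oplus\ker M_0$.
\end{lemma}

\begin{proof}
Choose a bounded irreducible $0$--$1$ matrix over $V$ that equals $1$ on the diagonal and wherever $M_0$, $M_1$ or $A_F$ is non-zero. Let $\Lambda$ be a large integer multiple of it, and put
\[
A=\begin{pmatrix}6&5\Lambda+M_0\\4&4\Lambda+M_0+1\end{pmatrix},\qquad
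B=\begin{pmatrix}0&0\\0&M_1+1\end{pmatrix}.
\]
Then $B-1=(-1)\oplus M_1$ and
\[
A-1=\begin{pmatrix}5&1\\4&1\end{pmatrix}\begin{pmatrix}1&0\\0&M_0\end{pmatrix}\begin{pmatrix}1&\Lambda\\0&1\end{pmatrix}.
\]
So (ii) holds for any graph $C$ with $A_C=A$ and $B_C=B$.

Place $F$ on $V\times\{2\}$, and subtract $A_F$ and $B_F$ from the lower right blocks of $A$ and $B$. If the multiple is large enough, each pair $(a,b)$ of corresponding entries now satisfies either $a=b=0$ or $a\geq2|b|+4$. The second case occurs on the diagonal of all four blocks, and on the support of $\Lambda$ in the two right-hand blocks. In that case we add $|b|$ edges of degree $2\sgn b$, one edge of degree $2$, and one of degree $-(a-2|b|-2)$. The added edges form an irreducible graph, and together with $F$ they have matrices $A$ and $B$.
\end{proof}

The next proposition is the source of the independence. We place two identically labelled copies of a graph inside a graph with trivial $K$-theory. A reader moving forward may be unable to tell which copy it is in, and this creates a third copy in the forward graph. A reader moving backward can always tell.

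\begin{proposition}\label{prop:twins}
Suppose $F^+$ and $F^-$ are irreducible bounded weighted graphs. Then there are a shift $Y\subseteq\mathcal A^\Z$ with a marker and a function $d:\mathcal A\to\Z$ with $|d|\geq2$ such that
\[
K_*(E^+)\cong K_*(F^+),\qquad K_*(E^-)\cong K_*(F^-).
\]
If $F^+$ and $F^-$ are finite, then $Y$ is sofic.
\end{proposition}

\begin{proof}
Form a weighted graph $F$ from two copies of $F^+$, two copies of $F^-$ with the edges reversed, and one further vertex $o$. Add five edges of degree $2$:
\begin{itemize}
\item a loop at $o$;
\item edges $\alpha_1,\alpha_2$ from $o$ to the two copies of some vertex of $F^+$;
\item edges $\beta_1,\beta_2$ to $o$ from the two copies of some vertex of $F^-$.
\end{itemize}
We call the two copies of a vertex or an edge \emph{twins}. We also regard $\alpha_1,\alpha_2$ as twins, and likewise $\beta_1,\beta_2$. Apply Lemma \ref{lem:positive} with $M_0=M_1=1$ to obtain $C\supseteq F$. The matrices $1-A_C$ and $1-B_C$, and their transposes, act bijectively on $\Z[C^0]$.

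Label the edges of $C$ by a finite alphabet $\mathcal A$ so that
\begin{enumerate}[(a)]
\item twin edges have the same label;
\item two distinct edges that are not twins have different labels if their initial vertices are equal or twins, or if their terminal vertices are equal or twins;
\item the label of an edge determines its degree, and the loop of $F$ at $o$ is the only edge with label $\#$.
\end{enumerate}
This is possible because (a) and (b) ask for a proper colouring of a graph of bounded valence, and only finitely many degrees occur. Let $Y$ be the shift whose language consists of the labels of the finite paths in $C$, and let $d$ be given by (c). Then $Y$ is irreducible, $\#$ is a marker, and $Y$ is sofic if $C$ is finite.

We now compute $E^+$. For $q\subseteq C^0$ and $a\in\mathcal A$, let $qa$ be the set of terminal vertices of the edges labelled $a$ that start in $q$. Let $\mathcal Q$ consist of all singletons and all pairs $\{v_1,v_2\}$ of twins coming from a vertex $v$ of $F^+$. By (b), if two distinct edges with the same label start in a set $q\in\mathcal Q$, then they are either $\alpha_1,\alpha_2$ or the two copies of an edge of $F^+$. So $qa$ is empty or belongs to $\mathcal Q$, and distinct edges labelled $a$ starting in $q$ have distinct terminal vertices.

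Every member of $\mathcal Q$ can be reached from $\{o\}$. To reach a singleton, follow a path that avoids $\alpha_1$ and $\alpha_2$, which exists by Lemma \ref{lem:positive}(i). To reach a pair, read the label of $\alpha_1$ and then follow a path in $F^+$. Next, given $v\in C^0$, take a path from $v$ to $o$ that avoids $\beta_1$ and $\beta_2$, and append $\#$ to its label. Reading this word backward and using (b) and (c), we see that it can be read from $v$ and from no other vertex. Hence distinct members of $\mathcal Q$ have distinct follower sets. Therefore $E^+$ is the graph with vertex set $\mathcal Q$ and an edge labelled $a$ from $q$ to $qa$ whenever $qa\neq\emptyset$.

Define $\iota:\Z[\mathcal Q]\to\Z[C^0]$ by $\iota(q)=\sum_{v\in q}v$. This map is onto. By the statement above about terminal vertices, it intertwines $A_{E^+}$ with $A_C$, and $B_{E^+}$ with $B_C$. Its kernel is free on the elements
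\[
\kappa_v=\{v_1,v_2\}-\{v_1\}-\{v_2\},\qquad v\in(F^+)^0.
\]
If $a$ labels the copies of an edge $e$ of $F^+$ starting at $v$, then reading $a$ takes $\kappa_v$ to $\kappa_{t(e)}$. Any other letter can be read from at most one of $v_1$ and $v_2$, and so takes $\kappa_v$ to $0$. Thus $A_{E^+}$ and $B_{E^+}$ act on $\ker\iota$ as $A_{F^+}$ and $B_{F^+}$. Since $1-A_C$ and $1-B_C$ are bijective, the snake lemma gives $K_*(E^+)\cong K_*(F^+)$.

Reversing all edges exchanges the roles of $F^+$ and $F^-$ and transposes $A_C$ and $B_C$. The same argument therefore gives $K_*(E^-)\cong K_*(F^-)$.
\end{proof}

\begin{theorem}\label{thm:ruelle}
Let $\mathcal D^s$ and $\mathcal D^u$ be $C^*$-algebras.
\begin{enumerate}[(i)]
\item If $\mathcal D^s$ and $\mathcal D^u$ are stable UCT Kirchberg algebras, then there is a mixing synchronizing system $(X,\varphi)$ with $R^s(X)\cong\mathcal D^s$ and $R^u(X)\cong\mathcal D^u$.
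\item There is a mixing finitely presented system with $R^s(X)\cong\mathcal D^s$ and $R^u(X)\cong\mathcal D^u$ if and only if each of $\mathcal D^s$ and $\mathcal D^u$ is a stable UCT Kirchberg algebra with finitely generated $K$-theory and $\rank K_0=\rank K_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), Lemma \ref{lem:sparse} gives injective bounded matrices $M_0$ and $M_1$ with $\coker M_j\cong K_j(\mathcal D^s)$. Lemma \ref{lem:positive}, applied to the graph with no edges, gives an irreducible bounded weighted graph $F^+$ with $K_*(F^+)\cong K_*(\mathcal D^s)$. In the same way we obtain $F^-$ from $\mathcal D^u$. Let $Y$ and $d$ be as in Proposition \ref{prop:twins}, and let $X$ be the circle extension. It is mixing and synchronizing by Lemma \ref{lem:extension}. By Proposition \ref{prop:K}, its Ruelle algebras are stable UCT Kirchberg algebras with the $K$-groups of $\mathcal D^s$ and $\mathcal D^u$. The classification theorem gives the isomorphisms.

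In (ii), necessity is Proposition \ref{prop:necessary}. For sufficiency, write $K_j(\mathcal D^s)=\Z^r\oplus\Theta_j$ with $\Theta_j$ finite. Choose finite diagonal matrices $M_0$ and $M_1$ of the same size with $\coker M_0\cong\Z^r\oplus\Theta_0$ and $\coker M_1\cong\Theta_1$. Then $\ker M_0\cong\Z^r$ and $\ker M_1=0$, so Lemma \ref{lem:positive} gives a finite graph $F^+$ with $K_*(F^+)\cong K_*(\mathcal D^s)$. Choose a finite $F^-$ in the same way. Now $Y$ is sofic, so $X$ is finitely presented by Lemma \ref{lem:extension}.
\end{proof}

\begin{corollary}
The pairs $(R^s,R^u)$ of mixing sofic shifts are exactly the pairs of stabilizations of simple purely infinite Cuntz--Krieger algebras.
\end{corollary}

\begin{proof}
The Ruelle algebras of a mixing sofic shift are Ruelle algebras of its Fischer covers, and so are of this form \cite{Put}. A Cuntz--Krieger algebra has $K$-groups $\coker M_0$ and $\ker M_0$ for a finite square matrix $M_0$. Given two such algebras, carry out the preceding construction with $M_1=1$. Instead of forming the circle extension, replace each letter $a$ of $Y$ by $|d(a)|$ interchangeable copies. The forward and backward graphs of the resulting sofic shift have adjacency matrices $A_{E^+}$ and $A_{E^-}$. Their Cuntz--Krieger algebras have the required $K$-groups.
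\end{proof}

\subsection{Stable and unstable algebras}
The construction above adds a large graph $C$, which is invisible to the Ruelle algebras but not to $S$ and $U$. To prescribe these algebras we need more control, and we begin with some linear algebra.

A \emph{pairing} $\mathbf L=(L,L')$ consists of two finitely generated free abelian groups and a bilinear map $\langle\cdot,\cdot\rangle:L\times L'\to\Z$. It is \emph{unimodular} if it identifies $L'$ with the dual of $L$. A \emph{morphism} $\mathbf f:\mathbf L\to\mathbf N$ is a pair of homomorphisms $f:L\to N$ and $f':N'\to L'$ with $\langle fx,y\rangle=\langle x,f'y\rangle$. For $y\in L'$ and $x\in N$ there is a morphism
\[
[y\otimes x]=\bigl(\langle\cdot,y\rangle x,\ \langle x,\cdot\rangle y\bigr),
\]
and we define $[w]$ for $w\in L'\otimes N$ by linearity. Whenever the compositions make sense,
\begin{equation}\label{eq:ideal}
\mathbf f\,[y\otimes x]=[y\otimes fx],\qquad[y\otimes x]\,\mathbf f=[f'y\otimes x].
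\end{equation}

A \emph{frame} is a pairing $(\Z[Q],\Z[Q'])$ given by a $0$--$1$ matrix whose rows are distinct and non-zero, and whose columns are distinct and non-zero. A \emph{letter} is a non-zero endomorphism of a frame both of whose components take each basis vector to a basis vector or to $0$. For example, $[q'\otimes q]$ is a letter for all $q\in Q$ and $q'\in Q'$.

\begin{lemma}\label{lem:frame}
Suppose $(J,J')=\mathbf S+[w]$ is an endomorphism of a frame, where $\mathbf S$ is a sum of letters and $w\in\Z[Q']\otimes\Z[Q]$ has all coefficients strictly positive. Then there is a sofic shift with a marker whose forward and backward graphs have adjacency matrices $J$ and $J'$.
\end{lemma}

\begin{proof}
Write $(J,J')=\sum_{a\in\mathcal A}(f_a,f_a')$ as a sum of letters in which every $[q'\otimes q]$ occurs. Form a graph on $Q$ with an edge labelled $a$ from $q$ to $f_aq$ whenever $f_aq\neq0$. Its adjacency matrix is $J$. Form a graph on $Q'$ in the same way from the $f_a'$. Since the frame has no zero row or column, $f_{a_n}\cdots f_{a_1}\neq0$ if and only if $f_{a_1}'\cdots f_{a_n}'\neq0$. So the first graph presents a sofic shift $Y$, and the second presents its reverse.

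The letter $[q'\otimes q]$ can be read from $q_1\in Q$ exactly when $\langle q_1,q'\rangle=1$, and it then leads to $q$. Hence the first graph is irreducible, and distinct vertices have distinct follower sets because the rows are distinct. If $\langle q,q'\rangle=1$, this letter is a marker. Therefore the first graph is $E^+$, and by symmetry the second is $E^-$.
\end{proof}

We refer to \cite[Chapter 7]{LM} for shift equivalence. Recall that primitive matrices that are shift equivalent over $\Z$ are shift equivalent over $\Z_+$ \cite[Theorem 7.3.6]{LM}.

\begin{lemma}\label{lem:arith}
Suppose $M$ and $M'$ are primitive integer matrices with the same spectral radius $\lambda>1$. Then there are a pairing $\mathbf L$, an endomorphism $\mathbf T=(T,T')$ of it, a number $\theta\in(1,\lambda)$ and $n_0\geq1$ with the following properties.
\begin{enumerate}[(i)]
\item $T$ and $T'$ are shift equivalent over $\Z$ to $M$ and $M'$.
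\item $L=K\oplus\bigoplus_i\Z x_i$ and $L'=K'\oplus\bigoplus_i\Z y_i$, where $K$ and $K'$ are invariant and pair to zero with everything, and $\langle x_i,y_j\rangle=m_i\delta_{ij}$ with $m_i\geq1$.
\item The endomorphism $\mathbf E_n=(T^n|_K\oplus1,\ (T')^n|_{K'}\oplus1)$ is $O(\theta^n)$.
\item There are $\ell\in L\otimes\R$ and $\ell'\in L'\otimes\R$ with $\langle\ell,\ell'\rangle=1$ such that, for positive multiples $n$ of $n_0$,
\[
\mathbf T^n=\mathbf E_n+[w_n],\qquad w_n\in L'\otimes L,\qquad w_n=\lambda^n\,\ell'\otimes\ell+O(\theta^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to the images of high powers, we obtain injective maps $T:L\to L$ and $T':L'\to L'$ satisfying (i). Since $\lambda$ is a simple eigenvalue, there are surjections $x\mapsto\bar x$ from $L\otimes\Q$ and from $L'\otimes\Q$ onto $\Q(\lambda)$ that turn $T$ and $T'$ into multiplication by $\lambda$. Let $\langle x,y\rangle$ be a non-zero multiple of $\operatorname{Tr}_{\Q(\lambda)/\Q}(\bar x\bar y)$ that is integral on $L\times L'$. Let $K\subseteq L$ and $K'\subseteq L'$ be the kernels of $x\mapsto\bar x$, and let $I$ and $I'$ be the images of $L$ and $L'$. The pairing embeds $I$ in the dual lattice $(I')^*$ with finite quotient $\Phi$.

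We first arrange that $T$ acts bijectively on $\Phi$. For large $k$, replace $L$ by
\[
\{x\in T^{-k}L\mid\langle x,L'\rangle\subseteq\Z\}.
\]
This invariant lattice lies between $L$ and $T^{-k}L$, so (i) still holds. The effect on $\Phi$ is to divide out the part on which $T$ is nilpotent. So $T$ is now bijective on $\Phi$, and by duality $T'$ is bijective on $I^*/I'$.

Choose bases $\bar x_i$ of $I$ and $\bar y_i$ of $I'$ that put the pairing in Smith normal form, with diagonal entries $m_i\geq1$. Put $m=\prod m_i$. Choose $n_0$ so that $T^{n_0}$ is the identity on $\Phi$ and is idempotent on $L/mL$, and so that the corresponding statements hold for $T'$. Since $\bar x_i/m_i\in(I')^*$, any lift $\hat x_i\in L$ of $\bar x_i$ satisfies
\[
T^{n_0}\hat x_i\equiv\hat x_i+h_i\pmod{m_iL}
\]
for some $h_i\in K$. Put $x_i=\hat x_i+h_i$. By idempotence, $(T^n-1)x_i\in m_iL$ for every multiple $n$ of $n_0$. Choose lifts $y_i$ in the same way. Then (ii) holds. Taking $\theta\in(1,\lambda)$ larger than the moduli of all eigenvalues of $M$ and $M'$ other than $\lambda$ gives (iii).

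For a multiple $n$ of $n_0$, write
\[
(T^n-1)x_i=m_i\Bigl(k_i+\sum_ja_{ij}x_j\Bigr),\qquad
((T')^n-1)y_j=m_j\Bigl(k_j'+\sum_ib_{ij}y_i\Bigr),
\]
with $k_i\in K$, $k_j'\in K'$ and integers $a_{ij},b_{ij}$. Since $\mathbf T^n$ is a morphism, $a_{ij}=b_{ij}$. Evaluating on $K$, $K'$, $x_i$ and $y_j$ shows that $\mathbf T^n-\mathbf E_n=[w_n]$ for
\[
w_n=\sum_{i,j}a_{ij}\,y_i\otimes x_j+\sum_iy_i\otimes k_i+\sum_jk_j'\otimes x_j.
\]
Let $\ell$ and $\ell'$ be $\lambda$-eigenvectors of $T$ and $T'$. They pair non-trivially, because the trace form is non-degenerate and $\lambda$ is simple. Normalize them so that $\langle\ell,\ell'\rangle=1$. Then $\mathbf T^n=\lambda^n[\ell'\otimes\ell]+O(\theta^n)$. Over $\R$, the kernel of $w\mapsto[w]$ is spanned by $K'\otimes K$. So adding a suitable element of $K'\otimes K$ to $w_n$ gives (iv).
\end{proof}

\begin{theorem}\label{thm:covers}
Suppose $(\Sigma,\sigma)$ and $(\Sigma',\sigma')$ are mixing shifts of finite type with the same positive entropy. Then there are $n\geq1$ and a mixing sofic shift whose right Fischer cover is shift equivalent to $(\Sigma,\sigma^n)$ and whose left Fischer cover is shift equivalent to $(\Sigma',(\sigma')^n)$.
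\end{theorem}

\begin{remark}
The pairing $\mathbf L$ is degenerate when the matrices have eigenvalues that are not conjugate to $\lambda$. It also need not be unimodular modulo $K$ and $K'$. The proof first reproduces both defects in a frame, and then uses the Perron term to restore positivity. It works for all sufficiently large multiples $n$ of $n_0$.
\end{remark}

\begin{proof}
Let $M$ be an adjacency matrix for $\Sigma$, and let $M'$ be the transpose of one for $\Sigma'$. Apply Lemma \ref{lem:arith}. Throughout, $n$ is a positive multiple of $n_0$.

\emph{Step 1: a frame containing $\mathbf L$.}
For $m\geq1$, let $H_m$ be the square matrix of size $m+1$ with zeros on the diagonal and ones elsewhere. Its cokernel is $\Z/m\Z$, so its Smith normal form is $(1,\dots,1,m)$. Also let
\[
H_0=\begin{pmatrix}1&0&0\\0&1&0\\1&0&1\\0&1&1\end{pmatrix},
\]
with rows $q_1,\dots,q_4$. The first three rows form a unimodular matrix, and the element $q_1-q_2-q_3+q_4$ pairs to zero with everything. So this frame is the direct sum of the pairing $(\Z,0)$ and a unimodular pairing. It has an involution that exchanges $q_1$ with $q_2$, $q_3$ with $q_4$, and the first column with the second. This involution is a letter, and it acts as $-1$ on $q_1-q_2-q_3+q_4$.

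Choose bases of $K$ and $K'$. Let $\mathbf N=(\Z[Q],\Z[Q'])$ be the block sum of one copy of $H_{m_i}$ for each $i$, one copy of $H_0$ for each basis vector of $K$, and one copy of the transpose of $H_0$ for each basis vector of $K'$. This is a frame. Working block by block, we obtain $\mathbf N\cong\mathbf L\oplus\mathbf W$ with $\mathbf W$ unimodular. Let $\mathbf i:\mathbf L\to\mathbf N$ and $\mathbf r:\mathbf N\to\mathbf L$ be the inclusion and the retraction. Then $1-\mathbf{ir}=[e]$, where $e$ is the sum of the tensors formed from a pair of dual bases of $\mathbf W$.

Let $\mathbf S_n$ be the sum of the following letters, each of which is zero on the blocks not mentioned.
\begin{itemize}
\item The identity on the blocks $H_{m_i}$.
\item For each entry $c$ of the matrix of $T^n|_K$, $|c|$ copies of the letter that maps the corresponding source block $H_0$ to the corresponding target block, by the identity if $c>0$ and by the involution if $c<0$.
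\item The analogous letters between the transposed blocks, for the entries of $(T')^n|_{K'}$.
\end{itemize}
Then $\mathbf r\mathbf S_n\mathbf i=\mathbf E_n$ and $\mathbf S_n=O(\theta^n)$. Since
\[
\mathbf S_n-\mathbf i\mathbf E_n\mathbf r=[e]\,\mathbf S_n+\mathbf{ir}\,\mathbf S_n\,[e],
\]
it follows from \eqref{eq:ideal} that
\begin{equation}\label{eq:structured}
\mathbf i\mathbf E_n\mathbf r=\mathbf S_n+[v_n],\qquad v_n=O(\theta^n).
\end{equation}

\emph{Step 2: a factorization of $\mathbf T^n$.}
Let $\Gamma\subset L$ and $\Gamma'\subset L'$ be the sets of lattice points within distance $\rho$ of $R\ell$ and of $R\ell'$. First choose $\rho$ so large that, whatever $R$ is, these sets generate the lattices and have $R\ell$ and $R\ell'$ in the interiors of their convex hulls. Then choose $R>0$ so large that $\langle g,h\rangle\geq1$ for all $g\in\Gamma$ and $h\in\Gamma'$. The tensors $h\otimes g$ generate $L'\otimes L$, and $\ell'\otimes\ell$ is a combination of all of them with strictly positive real coefficients. Rounding coefficients shows the following.
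\begin{quote}
($*$) An element of $L'\otimes L$ of the form $\lambda^n\ell'\otimes\ell+O(\theta^n)$ is, for large $n$, a sum of tensors $h\otimes g$ with $h\in\Gamma'$ and $g\in\Gamma$.
\end{quote}

Fix $g_0\in\Gamma$ and $h_0\in\Gamma'$, and put $u=\sum_{q\in Q}q$ and $u'=\sum_{q'\in Q'}q'$. Let $t$ be a positive integer, to be fixed in Step 3 independently of $n$, and put $s=\lceil t\theta^n\rceil$. Define
\[
\mathbf j_0=\mathbf i\mathbf E_n+s[h_0\otimes u]:\mathbf L\to\mathbf N,\qquad
\mathbf p_0=\mathbf r+t[u'\otimes g_0]:\mathbf N\to\mathbf L.
\]
By \eqref{eq:ideal}, $\mathbf p_0\mathbf j_0=\mathbf E_n+[w]$ with $w=O(\theta^n)$. So for large $n$, Lemma \ref{lem:arith}(iv) and ($*$) give
\[
\mathbf T^n-\mathbf p_0\mathbf j_0=\sum_{k=1}^b[h_k\otimes g_k],\qquad h_k\in\Gamma',\quad g_k\in\Gamma.
\]
Enlarge the frame $\mathbf N$ by $b$ blocks equal to the $1\times1$ matrix $(1)$, with rows $o_k$ and columns $o_k'$. Extend $\mathbf S_n$, $\mathbf j_0$ and $\mathbf p_0$ by zero, and put
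\[
\mathbf j=\mathbf j_0+\sum_k[h_k\otimes o_k],\qquad\mathbf p=\mathbf p_0+\sum_k[o_k'\otimes g_k].
\]
Distinct blocks pair to zero, so $\mathbf{pj}=\mathbf T^n$.

\emph{Step 3: positivity.}
Consider the endomorphism $(J,J')=\mathbf{jp}$ of the enlarged frame. By \eqref{eq:ideal} and \eqref{eq:structured}, it equals $\mathbf S_n+[v]$, where
\begin{align*}
v={}&v_n+t\,u'\otimes iE_ng_0+s\,r'h_0\otimes u+st\langle g_0,h_0\rangle\,u'\otimes u\\
&+\sum_ko_k'\otimes\bigl(iE_ng_k+s\langle g_k,h_0\rangle u\bigr)
+\sum_k\bigl(r'h_k+t\langle g_0,h_k\rangle u'\bigr)\otimes o_k\\
&+\sum_{k,l}\langle g_k,h_l\rangle\,o_k'\otimes o_l.
\end{align*}
The sets $\Gamma$ and $\Gamma'$ are finite. So there is a constant $c$, independent of $n$ and $t$, such that the coefficients of $v$ are at least
\[
st-c(\theta^n+t\theta^n+s),\qquad s-c\theta^n,\qquad t-c,\qquad 1
\]
on the basis tensors of the forms $q'\otimes q$, $o_k'\otimes q$, $q'\otimes o_k$ and $o_k'\otimes o_l$, respectively. Since $s\geq t\theta^n$, all four numbers are positive once $t>3c$. Fix such a $t$, and then take $n$ large enough for Step 2.

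By Lemma \ref{lem:frame}, there is a sofic shift with a marker whose forward and backward graphs have adjacency matrices $J$ and $J'$. This shift is mixing, and $J$ and $J'$ are primitive. We have
\[
J=jp,\qquad pj=T^n,\qquad J'=p'j',\qquad j'p'=(T')^n.
\]
Hence $J$ and $J'$ are shift equivalent to $M^n$ and $(M')^n$ over $\Z$, and therefore over $\Z_+$. The right Fischer cover has matrix $J$, and the left Fischer cover has the transpose of $J'$. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:AF}
A pair of $C^*$-algebras is isomorphic to $(S(Y),U(Y))$ for some mixing sofic shift $Y$ if and only if it is isomorphic to $(S(\Sigma),U(\Sigma'))$ for some mixing shifts of finite type $\Sigma$ and $\Sigma'$ with the same positive entropy.
\end{corollary}

\begin{proof}
The Fischer covers of a mixing sofic shift are mixing and have the same entropy as the shift, which gives one direction. The algebras of a mixing shift of finite type are stable AF algebras \cite{Put,DGY}, so they are determined by their ordered dimension groups. These groups are unchanged by shift equivalence and by passing to a power. The other direction therefore follows from Theorem \ref{thm:covers}.
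\end{proof}

\begin{corollary}
For any integers $r,r'\geq1$ there is a mixing sofic shift $Y$ with $\rank K_0(S(Y))=r$ and $\rank K_0(U(Y))=r'$.
\end{corollary}

\begin{proof}
Choose $N>\max(r,r')$. The $r\times r$ matrix with diagonal entries $N-r+1$ and all other entries $1$ is primitive and non-singular, and its spectral radius is $N$. So its dimension group has rank $r$. Apply Corollary \ref{cor:AF} to this matrix and the corresponding one for $r'$.
\end{proof}

\end{document}
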